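\documentclass[a4paper]{siamltex}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A global iteration bound for a safeguarded Ehrlich--Aberth method started from the Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Started from the circles of the Newton polygon, the Ehrlich--Aberth iteration is observed to need only a few corrections per root, whatever the degree and the scaling of the coefficients. We prove a bound of this kind for the Gauss--Seidel form of the iteration with a randomized descent safeguard. From any starting vector, the expected number of steps is controlled by a logarithmic energy of the starting values and the roots, and the Newton polygon makes this energy small. As a consequence, for every $m\times m$ matrix polynomial of degree $n$ with nonzero extreme coefficients, a randomly perturbed run computes all the eigenvalues with backward error $\theta$ in $O(m\log(4mn/\theta))$ steps per eigenvalue, with probability at least $2/3$. Each bounded component of the $\theta$-pseudospectrum receives the right number of approximations. Nothing is assumed about conditioning, multiplicities or separation of the tropical roots. For scalar polynomials the bound is $O(\log(4n/\theta))$ steps per root.
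\bigskip

\noindent{\sl AMS classification: 65H04, 65F15, 15A22, 15A80, 65Y20.}
\end{abstract}

{\bf Keywords:} Polynomial eigenvalue problems, Ehrlich--Aberth iteration, Newton's polygon, tropical roots, global convergence, logarithmic energy.

\section{Introduction}
Let $A(x)=\sum_{k=0}^nA_kx^k$ be an $m\times m$ complex matrix polynomial with $n\ge1$ and $A_0,A_n\ne0$, and set $N=mn$. Its finite eigenvalues are the roots of $\det A(x)$. The Ehrlich--Aberth method \cite{aberth,ehrlich} approximates all the roots of a polynomial $a(x)$ of degree $N$ at once. It repeatedly replaces one of the approximations $z_1,\dots,z_N$, say $z_i$, by
\begin{equation}\label{ea}
z_i-\Bigl(\frac{a'(z_i)}{a(z_i)}-\sum_{j\ne i}\frac1{z_i-z_j}\Bigr)^{-1}.
\end{equation}
This paper bounds the number of steps of a safeguarded form of the method, and shows how the bound depends on the starting values.

\subsection{Motivation}
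Let $\|\cdot\|$ be the 2-norm and put $w(r)=\max_k\|A_k\|r^k$. There are unique numbers $0<r_1\le\dots\le r_N$ such that
\begin{equation}\label{W}
W(r):=w(r)^m=\|A_n\|^m\prod_{j=1}^N\max(r,r_j).
\end{equation}
They are the tropical roots of $w$, each repeated $m$ times its multiplicity. They are read off the slopes of the Newton polygon, the upper convex hull of the points $(k,\log\|A_k\|)$. Bini \cite{bini96} proposed, for $m=1$, to place the starting values on the circles with these radii, and MPSolve \cite{bf00} follows this rule. Bini, Noferini and Sharify \cite{bns} carried it over to matrix polynomials. In their tests it lowers the average number of corrections per eigenvalue from as many as $1466$ to about $6$.

The justification given in \cite{bns}, and the later estimates in \cite{ags,nst}, compare tropical roots with moduli of eigenvalues. The two-sided estimates in \cite{bns,nst} require well conditioned coefficients. None of these results bounds the number of iterations, which is the quantity that the starting values are meant to reduce. Bini and Noferini \cite{bn} report that $O(N)$ corrections suffice in practice for scalar polynomials, and they state global convergence as an open problem. The available convergence theorems for \eqref{ea} are local or semilocal, see for instance \cite{proinov}.

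It is now known that some modification cannot be avoided in general. Grabbel, Srkalovic and Schleicher \cite{gss} found attracting cycles of the Jacobi form of \eqref{ea} for open sets of polynomials of every degree at least $7$. The Weierstrass iteration has the same defect \cite{rss}. Two questions therefore remain. Can a safeguard make the method both reliable and provably fast? And what property of the starting values governs its speed?

Global results exist for other methods. A simultaneous iteration of Pasquini and Trigiante \cite{pt} converges from almost every start when the roots are real and simple. Newton's method has universal starting sets \cite{hss}, from which it needs $O(N^2\log^4N)$ iterations in total for random roots and fixed accuracy \cite{bas}. Descent safeguards for Newton's method are classical; see \cite{kal} for a recent one. Closest in spirit to our analysis is that of path lifting by Kim, Martens and Sutherland \cite{kms}, where steps are paid for by the decrease of $\log|a|$. Their bound is $O(N)$ steps per root on average over polynomials with roots in the unit disk.

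\subsection{New results}
We run \eqref{ea} in the usual cyclic order and accept a correction when it reduces, by a fixed factor, essentially the modulus of the Weierstrass correction. After a refusal we make one randomized bisection search. We prove the following.
\begin{itemize}
\item For simple roots and any starting vector, the expected number of steps is at most a constant times an explicit energy (Theorem \ref{t:energy}).
\item For starting values on circles, the part of the energy that depends on the radii is the squared $L^2$ distance between two counting functions (Theorem \ref{t:circles}).
\item With the Newton polygon radii, $O(m\log(4N/\theta))$ steps per eigenvalue suffice for every matrix polynomial (Theorem \ref{t:all}).
\end{itemize}
To our knowledge these are the first global iteration bounds for a method of Ehrlich--Aberth type. The energy refines the electrostatic picture of Aberth \cite{aberth}. The main difficulty is that a given approximation may have no easy way to lower it. We show that a random approximation, or its nearest neighbour, always has one, with constants independent of $N$.

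The scope of the results is as follows. Arithmetic is exact, and the absolute constants are large. The worst-case guarantee comes from the safeguard, and we do not claim that the unsafeguarded iteration converges. Algorithms of a different kind have lower arithmetic cost \cite{pan}.

Section \ref{s:results} describes the iteration and states the results, and Section \ref{s:proofs} proves them. Section \ref{s:exp} compares the energy with the iteration counts published in \cite{bns}.

\section{The main results}\label{s:results}
We write $D(z,r)$ for the open disk with center $z$ and radius $r$, and $\sigma_{\min}$ for the smallest singular value.

\subsection{The safeguarded iteration}
The input is a polynomial $a(x)$ of degree $N$, a small tolerance $\eps>0$, and distinct nonzero starting values $z_1,\dots,z_N$. Each approximation is either \emph{active} or \emph{locked}, and locked ones never move. A point $x$ is \emph{near} a locked $z_j$ if $|x-z_j|\le\sqrt\eps\,|z_j|$. It is \emph{final} if $|a(x)|\le\eps|xa'(x)|$ and it is near no locked approximation. The \emph{merit} of $x$ for an active $z_i$ is
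\begin{equation}\label{merit}
\mu_i(x)=\frac{\max\{|a(x)|,\ \eps^2|xa'(x)|\}}{|x|^{1/2}\prod_{j\ne i}|x-z_j|}\in(0,\infty].
\end{equation}
There is one exception: if $x$ is near a locked $z_j$, the quotient of the numerator by $|x-z_j|$ is replaced by $|a'(x)|$. Apart from these precautions near the roots and the factor $|x|^{1/2}$, the merit is the modulus of the rational function whose Newton step is \eqref{ea}.

To \emph{offer} $x$ to $z_i$ means the following. If $\mu_i(x)\le\frac25\mu_i(z_i)$, then $z_i$ is replaced by $x$, and it is locked if $x$ is final. Otherwise the offer is refused and nothing changes.

At the start all approximations are active. We inspect them in turn and lock each one that is final. Then we repeat the following \emph{step} until none is active.
\begin{enumerate}
\item Take the next active $z_i$ in cyclic order and offer it the point \eqref{ea}.
\item If this point is refused or undefined, make a \emph{search}:
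\begin{enumerate}
\item Choose an active $z_\ell$ uniformly at random. Let $d_\ell$ be its distance to the set formed by $0$ and the other active approximations. If $d_\ell=|z_\ell|$ put $\ell'=\ell$. Otherwise let $z_{\ell'}$ be an active approximation at distance $d_\ell$ from $z_\ell$. Choose $i\in\{\ell,\ell'\}$ uniformly.
\item Draw $u\in[\frac12,1]$ and $\tau\in[2,3]$ uniformly, and put
\[
R=\min(d_\ell,|z_i|),\qquad \rho_t=2^{-t}uR,\qquad J=\lceil2\log_2(1/\eps)\rceil .
\]
Call $t\in\{0,\dots,J\}$ \emph{low} if $\mu_i(z_i+\rho_t)\le\tau\mu_i(z_i)$, and \emph{high} otherwise. Declare $-1$ high and $J+1$ low. By bisection, find a low $t$ such that $t-1$ is high.
\item Draw $\xi\in\mathbb C$ with density $\pi^{-1}(1+|\xi|^2)^{-2}$, and offer $z_i+\rho_t\xi$ to $z_i$.
\end{enumerate}
\end{enumerate}
All draws are independent. As long as no correction is refused, this is the Gauss--Seidel Ehrlich--Aberth iteration. A step costs $O(1)$ evaluations of $a$ and $a'$, or $O(\log\log(1/\eps))$ evaluations if it includes a search, plus $O(N)$ operations per evaluation. For $a=\det A$, an evaluation takes $O(nm^2+m^3)$ operations \cite{bn}.

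\subsection{The energy and the number of steps}
Suppose that $a$ has simple nonzero roots $\lambda_1,\dots,\lambda_N$. Let $\sigma$ be the largest number in $(0,1]$ such that $|\lambda_i-\lambda_j|\ge\sigma\max(|\lambda_i|,|\lambda_j|)$ for $i\ne j$. For two sets $Z,F$ of $k$ nonzero points each, define
\begin{equation}\label{energy}
E_\eps(Z,F)=\sum_{z\in Z,\,\lambda\in F}\log\frac{|z-\lambda|+1.1\,\eps|\lambda|}{\sqrt{|z\lambda|}}
-\sum_{\{z,z'\}}\log\frac{|z-z'|}{\sqrt{|zz'|}}
-\sum_{\{\lambda,\lambda'\}}\log\frac{|\lambda-\lambda'|}{\sqrt{|\lambda\lambda'|}} .
\end{equation}
The last two sums run over the unordered pairs of distinct points of $Z$ and of $F$. The \emph{initial energy} $E$ is the value of \eqref{energy} for the starting values and all the roots.

\begin{theorem}\label{t:energy}
There are absolute constants $0<c_0<1$ and $C$ with the following property. Let $a$ have simple nonzero roots and let $0<\eps\le c_0(\sigma/N)^2$. From any distinct nonzero starting values, the iteration stops almost surely, and the expected number of steps is at most
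\[
C\bigl(E+3N\log(1/\eps)\bigr).
\]
At termination, $|z_j-\lambda_j|\le1.1\,\eps|\lambda_j|$ for all $j$, after renumbering the roots.
\end{theorem}

\subsection{The Newton polygon technique}
Given radii $0<r_1\le\dots\le r_N$, a \emph{circular start} is formed as follows. For each distinct radius, we place as many equally spaced points as its multiplicity on the circle with that radius and center $0$. Each circle is then rotated by an independent uniform angle. With the radii of \eqref{W} we call it the \emph{Newton polygon start}. Up to the random rotations, this is the rule used in the experiments of \cite{bns}. Put
\[
\Delta(r)=\#\{j:|\lambda_j|\le r\}-\#\{j:r_j\le r\},\qquad
\Gamma=\sum_{i<j}\log\frac{\max(|\lambda_i|,|\lambda_j|)}{|\lambda_i-\lambda_j|}.
\]

\begin{theorem}\label{t:circles}
Under the assumptions of Theorem \ref{t:energy}, a circular start satisfies
\begin{equation}\label{U}
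\Ex E\le U+N,\qquad U:=\frac12\int_0^\infty\Delta(r)^2\,\frac{dr}r+\Gamma .
\end{equation}
Moreover, let $W(r)=b\prod_j\max(r,r_j)$ with $b>0$. If $|a(x)|\le BW(|x|)$ for all $x$, and $|\lambda a'(\lambda)|\ge W(|\lambda|)/B'$ at every root $\lambda$, then $U\le\frac N2\log(BB')$.
\end{theorem}

The term $\Gamma$ does not depend on the start. The integral is the price of locating the moduli badly. For the Newton polygon radii, the second statement bounds both together.

\begin{corollary}\label{c:simple}
Let $A_0,A_n$ be nonsingular and let the eigenvalues $\lambda_j$ be simple, with right and left unit eigenvectors $v_j,y_j$. Let $\kappa\ge1$ bound the relative condition numbers $w(|\lambda_j|)/|\lambda_j\,y_j^*A'(\lambda_j)v_j|$. Apply the iteration to $\det A$ from the Newton polygon start, with $\eps\le c_0(\sigma/N)^2$. Then the expected number of steps per eigenvalue is
\[
O\bigl(\log(1/\eps)+m\log(2N\kappa/\sigma)\bigr).
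\]
\end{corollary}

A small random perturbation removes all these assumptions. Put $b_k=\|A_n\|^mr_{k+1}\cdots r_N$, so that $W(r)=\max_{0\le k\le N}b_kr^k$. For $0<\theta<1$ let
\begin{equation}\label{pert}
a(x)=\det A(x)+\delta\sum_{k=0}^N\zeta_kb_kx^k,\qquad
\delta=\frac{\theta^m}{2(N+1)},\qquad Q=\Bigl(\frac{4N}\theta\Bigr)^m,
\end{equation}
where the $\zeta_k$ are independent and uniform in the unit disk. The coefficients of $\det A$ are not needed to evaluate $a$.

\begin{theorem}\label{t:all}
Let $A(x)$ be any matrix polynomial with $A_0,A_n\ne0$. Apply the iteration to \eqref{pert} from the Newton polygon start, with $\eps=c_0Q^{-16}$. With probability at least $2/3$ it stops within
\[
C'\,N\,m\log(4N/\theta)
\]
steps, where $C'$ is absolute, and for some constant $c$ the output satisfies
\begin{equation}\label{global}
\Bigl|\,c\prod_{j=1}^N(x-z_j)-\det A(x)\Bigr|\le\bigl(\theta\,w(|x|)\bigr)^m\qquad\hbox{for all }x\in\mathbb C.
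\end{equation}
Inequality \eqref{global} has the following consequences.
\begin{enumerate}
\item Every $z_j$ lies in the pseudospectrum
\[
S_\theta=\Bigl\{x:\ \sigma_{\min}(A(x))\le\theta\sum_k\|A_k\|\,|x|^k\Bigr\}.
\]
\item Every bounded component of $S_\theta$ contains as many $z_j$ as eigenvalues, counted with multiplicity.
\item If $m=1$, the $k$th coefficients of $c\prod_j(x-z_j)$ and $A(x)$ differ by at most $\theta b_k$.
\end{enumerate}
\end{theorem}

Part 1 says that each $z_j$ is an eigenvalue of a matrix polynomial whose coefficients differ from the $A_k$ by at most $\theta\|A_k\|$ \cite{tisseur,th}. Part 3 is a backward error for all the roots together, relative to the Newton polygon, as in \cite{tvb}. The tolerance in Theorem \ref{t:all} corresponds to $O(m\log(4N/\theta))$ digits.

\section{The proofs}\label{s:proofs}
Until the end of Section \ref{s:circ} we work under the assumptions of Theorem \ref{t:energy}. We put
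\[
\nu=N\sqrt\eps/\sigma\le\sqrt{c_0}.
\]
Constants in $O(\cdot)$ are absolute, and $c_0$ is taken as small as needed.

\subsection{The merit function}
Let $\lambda$ be a root nearest to $x$. Any other root $\lambda'$ satisfies
\begin{equation}\label{far}
|x-\lambda'|\ge\tfrac12\sigma\max(|\lambda|,|\lambda'|),\qquad |x|\le|x-\lambda'|+|\lambda'|\le3|x-\lambda'|/\sigma .
\end{equation}
Hence
\begin{equation}\label{logder}
\frac{xa'(x)}{a(x)}=\frac{\lambda}{x-\lambda}+O(N/\sigma).
\end{equation}
We shall see inductively that each locked approximation lies within $1.1\eps|\lambda|$ of a root $\lambda$, and that these roots are distinct. Call the remaining roots \emph{free}. Let $F$ be the set of free roots, $Z$ the set of active approximations, and $k=|F|=|Z|$. For $z_i\in Z$ put
\[
q_i(x)=\frac{\prod_{\lambda\in F}(x-\lambda)}{\prod_{z\in Z\setminus\{z_i\}}(x-z)},\quad
f_i(x)=\frac{|a_Nq_i(x)|}{|x|^{1/2}},\quad
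\chi(x)=\max\Bigl\{1,\max_{\lambda\in F}\frac{\eps^2|\lambda|}{|x-\lambda|}\Bigr\},
\]
where $a_N$ is the leading coefficient of $a$. Products such as $f_i\chi$ are extended by continuity to the roots.

\begin{lemma}\label{l:merit}
If $|x-\lambda|\le0.9\eps|\lambda|$ for some $\lambda\in F$, then $x$ is final. If $x$ is final, then $|x-\lambda|\le1.1\eps|\lambda|$ for some $\lambda\in F$. For all $x$,
\[
\mu_i(x)=(1+O(\nu))\,f_i(x)\chi(x).
\]
\end{lemma}
\begin{proof}
By \eqref{logder}, $\eps|xa'(x)/a(x)|=\eps|\lambda|/|x-\lambda|+O(\nu)$, with $\lambda$ nearest to $x$. A point within $1.1\eps|\lambda|$ of a root $\lambda$ is near a locked approximation if and only if $\lambda$ is not free, because $\eps\ll\sqrt\eps\ll\sigma$. This proves the first two claims.

Let $z_j$ be locked, with root $\lambda_j$. If $x$ is not near $z_j$, then $|x-\lambda_j|/|x-z_j|=1+O(\sqrt\eps)$. The product of all such factors is $1+O(\nu)$. If $x$ is near no locked approximation, \eqref{logder} shows that the numerator of \eqref{merit} is $(1+O(\nu))|a(x)|\chi(x)$. If $x$ is near $z_j$, then it is near no other locked approximation, $\chi(x)=1$, and \eqref{far} gives $a'(x)=(1+O(\nu))\,a(x)/(x-\lambda_j)$. The formula follows in both cases.
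\end{proof}

The lemma completes the induction and proves the last claim of Theorem \ref{t:energy}. It also shows that, once the initial inspection is over,
\begin{equation}\label{inv}
|z-\lambda|>0.9\eps|\lambda|\qquad\hbox{for all }z\in Z,\ \lambda\in F .
\end{equation}
In particular $\chi=1$ on $Z$.

\subsection{Accepted offers decrease the energy}
The \emph{gain} of an offer of $x$ to $z_i$ is $g=\log(\mu_i(z_i)/\mu_i(x))$ if the offer is accepted, and $0$ otherwise. Put
\[
\Psi=E_\eps(Z,F)+3k\log(1/\eps).
\]

\begin{lemma}\label{l:psi}
Locking an approximation decreases $\Psi$. An offer with gain $g$ decreases $\Psi$ by at least $g/12$. After the initial inspection, $\Psi\ge0$ at all times.
\end{lemma}
\begin{proof}
Locking $x$ removes from $Z$ and $F$ a pair $x,\lambda$ with $|x-\lambda|\le1.1\eps|\lambda|$. The resulting increase of $E_\eps$ is
\[
\log\frac{\sqrt{|x\lambda|}}{|x-\lambda|+1.1\eps|\lambda|}
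+\sum_{z\in Z\setminus\{x\}}\log\frac{|z-x|}{|z-\lambda|+1.1\eps|\lambda|}
+\sum_{\lambda'\in F\setminus\{\lambda\}}\log\frac{|\lambda-\lambda'|}{|x-\lambda'|+1.1\eps|\lambda'|},
\]
since the square roots in the two sums cancel each other. The first term is at most $\log(1/\eps)$, the second is nonpositive, and the third is at most $O(\nu)$. So $\Psi$ drops by at least $2\log(1/\eps)-O(\nu)\ge\log(2/\eps)$.

As a function of the position $x$ of $z_i$, we have $\Psi=\log f_i(x)+\psi(x)+{\rm const}$, where
\[
\psi(x)=\sum_{\lambda\in F}\log\Bigl(1+\frac{1.1\eps|\lambda|}{|x-\lambda|}\Bigr)\ge0 .
\]
By \eqref{far}, the roots other than the nearest one contribute $O(\nu)$ to $\psi$. By Lemma \ref{l:merit}, an accepted move to $x$ increases $\Psi$ by at most
\[
-g+\psi(x)-\log\chi(x)+O(\nu).
\]
If $x$ is not final, then $\psi(x)\le\log(20/9)+O(\nu)$. The increase is then at most $-g+\log2.3\le-g/12$, because $g\ge\log2.5$. If $x$ is final, then $\psi(x)-\log\chi(x)\le\log(1+1.1/\eps)+O(\nu)$. The increase is then at most $-g+\log(2/\eps)$, and the locking that follows cancels the second term.

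Finally, Cauchy's determinant formula gives
\[
E_\eps(Z,F)\ge E_0(Z,F)=-\log\Bigl|\det\Bigl(\frac{\sqrt{|z\lambda|}}{z-\lambda}\Bigr)_{z\in Z,\,\lambda\in F}\Bigr| .
\]
By \eqref{inv} the entries have modulus at most $2/\eps$. By Hadamard's inequality the determinant has modulus at most $(2\sqrt k/\eps)^k\le\eps^{-3k}$. Thus $\Psi\ge0$.
\end{proof}

\subsection{A search has constant expected gain}
The following statement is the core of the paper.

\begin{proposition}\label{p:gain}
There is an absolute constant $c_1>0$ such that, in every state with $k\ge1$ satisfying \eqref{inv}, a search has expected gain at least $c_1$.
\end{proposition}

We use a small absolute constant $\eta>0$, and put
\[
\Lambda=\eta^{-1/8},\qquad \gamma=\eta^{1/9}.
\]
The constants in $O(\cdot)$ do not depend on $\eta$. We first take $\eta$ small enough for the estimates below, and then take $c_0$ small in terms of $\eta$.

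The plan is as follows. Around a typical pair $z_\ell,z_{\ell'}$, the free roots are covered by a few small disks. At a scale where no gain is available, Cauchy's formula then forces $f_i$ to be nearly constant. This cannot hold for both members of the pair at the top scale, and the bisection is likely to stop at a scale where it fails.

\smallskip
\emph{Covering the free roots.} Order $F$ by the farthest-point rule \cite{gonzalez}: the first root is arbitrary, and each later root maximizes the distance to those before it. Let $\beta(c)$ be this distance for the root $c$, with $\beta=\infty$ for the first root. Then $\beta$ is nonincreasing along the order, and two properties hold.
\begin{itemize}
\item Distinct roots $c,c'\in F$ satisfy $|c-c'|\ge\min(\beta(c),\beta(c'))$.
\item For every $s>0$, each free root is at distance less than $s$ from some $c\in F$ with $\beta(c)\ge s$.
\end{itemize}
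For $z\in Z$ and $c\in F$ write $r_c=|c-z|$. Call $c$ a \emph{center for $z$} if $\beta(c)\ge\eta r_c/2$. Let $K_\ell(L)$ be the number of pairs $(i,c)$ such that $i\in\{\ell,\ell'\}$, $c$ is a center for $z_i$, and $|c-z_i|\le Ld_\ell$.

The next lemma uses the bounded overlap of nearest-neighbour disks \cite{mttv}. It is similar in spirit to the counting lemma of Benjamini and Schramm \cite{bs}.

\begin{lemma}\label{l:count}
For each $z\in Z$, the disks $D(c,\eta r_c)$, with $c$ a center for $z$, cover $F$. For every $L\ge1$, the average of $K_\ell(L)$ over the $k$ active indices $\ell$ is $O(L^2\log(1/\eta))$.
\end{lemma}
\begin{proof}
Given $\lambda\in F$, put $s=\frac34\eta|\lambda-z|$ and take $c$ with $|c-\lambda|<s\le\beta(c)$. Then $\frac34|\lambda-z|\le r_c\le\frac32|\lambda-z|$, so $\eta r_c/2\le s\le\eta r_c$. This proves the covering.

No point lies in more than five of the disks $D(z_\ell,d_\ell)$. Indeed, if $x$ lies in two of them, the segment joining their centers is strictly the longest side of the triangle that it forms with $x$. It therefore subtends an angle greater than $\pi/3$ at $x$.

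For given $\ell$ and $i$, the roots $c$ with $|c-z_i|\le Ld_\ell<\beta(c)$ are more than $Ld_\ell$ apart, so there are at most nine of them. For every other counted pair, $s=\max(\beta(c),|c-z_i|)$ satisfies
\[
\beta(c)\le s\le2\beta(c)/\eta,\qquad s\le Ld_\ell .
\]
Fix $c$, and fix one of the $O(\log(1/\eta))$ numbers $s_0=2^j\beta(c)\le2\beta(c)/\eta$ with $j\ge0$. Suppose that $s_0\le s<2s_0$. The disk $D(z_\ell,d_\ell)$ has radius at least $s_0/L$, and its closure contains $z_i\in D(c,2s_0)$. It therefore contains a disk of radius $s_0/L$ lying in $D(c,4s_0)$. Comparing areas, at most $80L^2$ indices $\ell$ can occur. Summing over $s_0$ and over the $k$ roots $c$ completes the proof.
\end{proof}

By Markov's inequality, at least half of the active indices $\ell$ satisfy
\begin{equation}\label{good}
K_0:=K_\ell(8)=O(\log(1/\eta)),\qquad K_1:=K_\ell(2\Lambda)=O(\Lambda^2\log(1/\eta)).
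\end{equation}
Fix such an $\ell$.

\smallskip
\emph{Productive scales.} Let $i\in\{\ell,\ell'\}$, $z=z_i$ and $R=\min(d_\ell,|z|)$. Define
\[
\varphi(x)=\varphi_i(x)=\frac xz\Bigl(\frac{q_i(z)}{q_i(x)}\Bigr)^2,\qquad
\Omega=\{x\ne z:\ \dist(x,F)\ge\eta|x-z|\}.
\]
The function $\varphi$ is rational, its finite poles lie in $F$, and $\varphi(z)=1$. Suppose that $\dist(x,F)\ge\frac13\eta|x-z|$. Then $\chi(x)=1$, since $|x-\lambda|<\eps^2|\lambda|$ and \eqref{inv} would give $|x-z|\ge0.8\eps|\lambda|$, which is impossible for $\eps<\eta/4$. At all such points, and in particular on $\Omega$, Lemma \ref{l:merit} gives
\begin{equation}\label{muphi}
\mu_i(z)/\mu_i(x)=(1+O(\nu))\,|\varphi(x)|^{1/2}.
\end{equation}
Call $r>0$ \emph{hot} if some $x\in\Omega$ has $|x-z|=r$ and $|\varphi(x)|>25$. Call $\rho>0$ \emph{productive} if $[\rho/\Lambda,\Lambda\rho]$ contains a hot radius.

\begin{lemma}\label{l:prod}
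If $\rho$ is productive, the offer of $z+\rho\xi$ has expected gain at least $\eta^2/(200\Lambda^2)$.
\end{lemma}
\begin{proof}
Take a hot $r\in[\rho/\Lambda,\Lambda\rho]$ and a corresponding point $x$. The disk $D=D(x,\eta r/2)$ contains no free root, and \eqref{muphi} holds on it. So the offer of $y\in D$ has gain at least $\frac12\log^+(|\varphi(y)|/9)$. The function $\log^+(|\varphi|/9)$ is subharmonic in $D$, so its mean over $D$ is at least $\log(25/9)>1$. On $D$ the density of $z+\rho\xi$ is at least $\rho^2/(\pi(\rho^2+4r^2)^2)$. The product of this bound with the area of $D$ is at least $\eta^2/(100\Lambda^2)$.
\end{proof}

For each center $c$ for $z$, call $D(c,3\eta r_c)$ a \emph{hole}. Every $x\ne z$ outside the holes belongs to $\Omega$. Indeed, for $\lambda\in D(c,\eta r_c)$ we have $|x-\lambda|\ge\frac23|x-c|$, while $|x-z|\le|x-c|+r_c\le\frac2{3\eta}|x-c|$.

Call $s>0$ \emph{clear} if $|s-r_c|\ge\sqrt\eta\,r_c$ for every center $c$. A \emph{clear circle} is a circle with center $z$ and clear radius. Clear circles avoid the holes, so they lie in $\Omega$. Only centers with $r_c\le8R$ can prevent a radius in $(0,4R]$ from being clear, and there are at most $K_0$ of them.

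\begin{lemma}\label{l:flat}
Let $0<\rho\le\rho'\le R$, and suppose that $[\rho/\Lambda,\Lambda\rho']$ contains no hot radius. If $y,y'$ lie on clear circles with radii in $[\rho/8,8\rho']$, then $|\varphi(y)-\varphi(y')|\le\gamma$.
\end{lemma}
\begin{proof}
Remove the closed holes from the annulus $\rho/\Lambda<|x-z|<\Lambda\rho'$, and call the result $G$. It contains $y$ and $y'$, and its closure lies in $\Omega$. So $\varphi$ is holomorphic near $\overline G$ and bounded by $25$ on $\partial G$. Cauchy's formula gives
\[
|\varphi(y)-\varphi(y')|\le\frac{25}{2\pi}\int_{\partial G}\Bigl|\frac1{x-y}-\frac1{x-y'}\Bigr|\,|dx| .
\]
On the outer circle the integrand is $O(1/(\Lambda^2\rho'))$, and on the inner circle it is $O(1/\rho)$. Each circle thus contributes $O(1/\Lambda)$.

A hole meeting the closed annulus has $r_c\le2\Lambda R$, so there are at most $K_1$ such holes. Its boundary has length $6\pi\eta r_c$ and is at distance at least $\sqrt\eta\,r_c/2$ from $y$ and $y'$. It therefore contributes $O(\sqrt\eta)$. By \eqref{good} the total is $O(1/\Lambda+K_1\sqrt\eta)=O(\eta^{1/8})$, which is at most $\gamma$.
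\end{proof}

Call $i$ \emph{idle} if there is $v\in\mathbb C$ with $|v|\ge1/10$ such that $|\varphi_i-v|\le\gamma$ on every clear circle around $z_i$ with radius in $[R,4R]$.

\begin{lemma}\label{l:idle}
Some $i\in\{\ell,\ell'\}$ is not idle.
\end{lemma}
\begin{proof}
Suppose first that $R=|z_i|$ for some $i\in\{\ell,\ell'\}$. The radii in $[R,4R]$ that are not clear have total length at most $16K_0\sqrt\eta\,R<R$. So there is a clear circle with radius in $[2R,3R]$, and it encloses $0$. If $i$ were idle, $\varphi_i$ would have winding number $0$ along this circle. But $\varphi_i$ is $x$ times the square of a rational function, so the winding number is odd.

Otherwise $\ell\ne\ell'$, and $R=d_\ell=|z_\ell-z_{\ell'}|$ for both indices. On the line $x=z_\ell+s(z_{\ell'}-z_\ell)$, $s\in\mathbb R$, we have
\[
\frac{\varphi_\ell(x)}{\varphi_{\ell'}(x)}={\rm const}\cdot\Bigl(\frac{x-z_{\ell'}}{x-z_\ell}\Bigr)^2={\rm const}\cdot\Bigl(\frac{s-1}s\Bigr)^2 .
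\]
By the same length estimate, we can choose $s_1\in[2,3]$ and $s_2\in[-2,-1]$ so that both corresponding points lie on clear circles for both indices. All these circles have radii in $[R,3R]$. The factor $((s-1)/s)^2$ is at most $4/9$ at $s_1$ and at least $9/4$ at $s_2$. If both indices were idle, then, as $\gamma\le1/100$, the modulus of the left side would change by a factor of at most $(11/9)^2<81/16$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gain}]
With probability at least $1/4$, the search picks an $\ell$ satisfying \eqref{good} and an $i$ that is not idle. Condition on such a choice. We show that the scale $\rho_t$ returned by the bisection is productive with probability at least $1/2$. Lemma \ref{l:prod} then gives the result with $c_1=\eta^2/(1600\Lambda^2)$.

Each of at most $K_0$ centers excludes a set of values of $u$ of measure $O(\sqrt\eta)$. So, with probability $1-O(K_0\sqrt\eta)$, all of $\rho_0,\dots,\rho_J$ are clear. Fix such a $u$ and put $y_t=z+\rho_t$.

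The clear radii in $(0,R]$ form at most $K_0+1$ intervals. Let $\rho_t<\rho_s$ be two unproductive scales in the same interval. The closed annulus between them lies in $\Omega$, and $|\varphi|\le25$ on its boundary. By the maximum principle no radius between them is hot. Hence $[\rho_t/\Lambda,\Lambda\rho_s]$ contains no hot radius, and Lemma \ref{l:flat} gives $|\varphi(y_t)-\varphi(y_s)|\le\gamma$.

Consequently there is a set $V$ of at most $K_0+1$ numbers, independent of $\tau$, such that $|\varphi(y_t)|$ is within $\gamma$ of $V$ whenever $0\le t\le J$ and $\rho_t$ is unproductive. With probability $1-O((K_0+1)\gamma)$ we have
\begin{equation}\label{tau}
\dist(\tau^{-2},V)>3\gamma .
\end{equation}
By \eqref{good}, the two exceptional probabilities add up to at most $1/2$ when $\eta$ is small. Assume \eqref{tau}, and suppose that the bisection returns $t$ with $\rho_t$ unproductive. There are three cases.

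If $t=0$, then $0$ is low, so $|\varphi(y_0)|\ge1/10$ by \eqref{muphi}. Apply Lemma \ref{l:flat} with $\rho=\rho'=\rho_0\in[R/2,R]$. It shows that $i$ is idle, with $v=\varphi(y_0)$, contrary to our choice.

If $1\le t\le J$, then $t$ is low and $t-1$ is high. By \eqref{muphi},
\[
|\varphi(y_t)|\ge\tau^{-2}-O(\nu),\qquad|\varphi(y_{t-1})|\le\tau^{-2}+O(\nu).
\]
Lemma \ref{l:flat} gives $|\varphi(y_t)-\varphi(y_{t-1})|\le\gamma$. So $|\varphi(y_t)|$ is within $2\gamma$ of $\tau^{-2}$, which contradicts \eqref{tau}.

If $t=J+1$, then $J$ is high. We have $\rho_J\le\eps^2|z|$, while \eqref{inv} implies $\dist(z,F)\ge\eps|z|/2$. So the closed disk with center $z$ and radius $\Lambda\rho_t$ lies in $\Omega\cup\{z\}$. Its radius is not hot, so $|\varphi|\le25$ on the whole disk. Schwarz's lemma gives $|\varphi(y_J)-1|\le52/\Lambda\le1/2$. By \eqref{muphi}, $J$ is low, a contradiction.
\end{proof}

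\begin{proof}[Proof of Theorem \ref{t:energy}]
Let $T\le\infty$ be the number of steps. Given the past, a step either gains at least $\log2.5$ at once or makes a search. So its conditional expected gain is at least $c_2=\min(c_1,\log2.5)$, and the expected total gain is at least $c_2\Ex T$. By Lemma \ref{l:psi}, the total gain never exceeds $12$ times the initial value $E+3N\log(1/\eps)$ of $\Psi$. The bound follows with $C=12/c_2$.
\end{proof}

\subsection{Proofs related to the Newton polygon}\label{s:circ}
\begin{proof}[Proof of Theorem \ref{t:circles}]
Put
\[
P=\sum_{i,j}\log\max(r_i,|\lambda_j|),\quad P_1=\sum_{i,j}\log\max(r_i,r_j),\quad
P_2=\sum_j\log\frac{|\lambda_ja'(\lambda_j)|}{|a_N|}.
\]
For $M\ge\max(r,s)$ we have $\log\max(r,s)=\log M-\int_0^M1_{r\le t}\,1_{s\le t}\,dt/t$. Summing this identity gives
\[
\int_0^\infty\Delta(r)^2\frac{dr}r=2P-P_1-\sum_{i,j}\log\max(|\lambda_i|,|\lambda_j|).
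\]
Since $P_2=\sum_j\log|\lambda_j|+2\sum_{i<j}\log|\lambda_i-\lambda_j|$, it follows that
\begin{equation}\label{2U}
2U=2P-P_1-P_2 .
\end{equation}

At $\eps=0$, expression \eqref{energy} for the starting values equals
\[
\sum_{i,j}\log|z_i-\lambda_j|-\Bigl(\sum_{i<j}\log|z_i-z_j|+\frac12\sum_i\log r_i\Bigr)-\frac12P_2 .
\]
The mean of $\log|x-y|$ over $|x|=r$ is $\log\max(r,|y|)$, so the first sum has expectation $P$. The same formula applies to two starting values on different circles. For $s$ equally spaced points on a circle of radius $r$, the product of the mutual distances is $s^{s/2}r^{s(s-1)/2}\ge r^{s(s-1)/2}$. So the bracket has expectation at least $P_1/2$, and the whole expression has expectation at most $U$.

Passing from $0$ to $\eps$ adds $N^2$ terms $\log(1+1.1\eps|\lambda_j|/|z_i-\lambda_j|)$. Now $\log(1+y)\le\sqrt y$, and $|z_i-\lambda_j|\ge|\lambda_j\sin\alpha|$ for a uniform angle $\alpha$. So each term has expectation $O(\sqrt\eps)$, and their total is $O(N\nu)\le N$. This proves \eqref{U}.

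For the second statement, $P$ is the sum over $i$ of the means of $\log|a/a_N|$ on the circles $|x|=r_i$. The two hypotheses therefore give
\[
P\le P_1+N\log\frac{Bb}{|a_N|},\qquad P_2\ge P+N\log\frac b{B'|a_N|}.
\]
Substituting in \eqref{2U} yields $2U\le N\log(BB')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:simple}]
We can take $B=(n+1)^m$, and we need a value for $B'$. For $0\le k\le n-1$, the rational function $x^kA(x)^{-1}$ vanishes at infinity and has simple poles. Hence
\[
x^kA(x)^{-1}=\sum_j\frac{\lambda_j^k\,v_jy_j^*}{(x-\lambda_j)\,y_j^*A'(\lambda_j)v_j}.
\]
Multiply this identity by $\|A_k\|$, and for $k=n-1$ also by $x\|A_n\|$. We obtain
\[
w(|x|)\,\|A(x)^{-1}\|\le\kappa\sum_j\frac{\max(|x|,|\lambda_j|)}{|x-\lambda_j|}.
\]
Let $\lambda$ be an eigenvalue. On the circle $|x-\lambda|=\sigma|\lambda|/2$ each term of the sum is at most $3/\sigma$, so $|a(x)|\ge(\sigma w(|x|)/(3N\kappa))^m$. The mean of $\log|a|$ on this circle is $\log(\sigma|\lambda a'(\lambda)|/2)$, and $\log w(|x|)$ is subharmonic. Thus $B'=(3N\kappa/\sigma)^m$ is admissible, and Theorems \ref{t:energy} and \ref{t:circles} give the result.
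\end{proof}

\subsection{Proof of Theorem \ref{t:all}}
Regularizing a spectrum by a random perturbation is a familiar device; see \cite{bgks} for matrices. Here a scalar argument is enough. Write $a(x)=\sum_ka_kx^k$ for the polynomial \eqref{pert}. We have $Q\ge4N$, $\delta\ge1/Q$, and
\begin{equation}\label{upper}
|a(x)-\det A(x)|\le\tfrac12\theta^mW(|x|),\qquad|a(x)|\le QW(|x|).
\end{equation}
Put $r_0=0$ and $r_{N+1}=\infty$. Then $W(r)=b_kr^k$ for $r_k\le r\le r_{k+1}$, so Cauchy's estimate gives $|a_k|\le Qb_k$.

\begin{lemma}\label{l:pert}
With probability at least $0.97$, the polynomial $a$ has $N$ simple nonzero roots, each root satisfies $|\lambda a'(\lambda)|\ge Q^{-4}W(|\lambda|)$, and $\sigma\ge Q^{-7}$.
\end{lemma}
\begin{proof}
The event $|a_k|<Q^{-3}b_k$ has probability at most $Q^{-4}$. So, except with probability $(N+1)Q^{-4}\le1/64$, it occurs for no $k$. In that case $a$ has degree $N$ and $a(0)\ne0$. Moreover all the roots lie in
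\[
G=\bigcup_{j=1}^N\{x:\ Q^{-6}r_j\le|x|\le Q^6r_j\}.
\]
Indeed, outside $G$ one term of $a(x)$ has modulus at least $Q^{-3}W(|x|)$, and each of the other $N$ terms has modulus at most $Q^{-5}W(|x|)$.

Let $G_k$ be the part of $G$ where $r_k\le|x|\le r_{k+1}$, and condition on all $\zeta_j$ with $j\ne k$. Write $a(x)=\delta b_kx^k(\zeta_k-h(x))$, where $h$ is holomorphic for $x\ne0$ and does not depend on $\zeta_k$. A root $x\in G_k$ with $|xa'(x)|<Q^{-4}W(|x|)$ satisfies $h(x)=\zeta_k$ and $|xh'(x)|<Q^{-3}$. The image under $h$ of the set $\{x\in G_k:|xh'(x)|<Q^{-3}\}$ has area at most $Q^{-6}\iint_{G_k}|x|^{-2}$. Summing over $k$, such a root exists with probability at most
\[
\pi^{-1}Q^{-6}\iint_G|x|^{-2}\le24NQ^{-6}\log Q\le1/100 .
\]

Outside these two events the roots are simple and the derivative bound holds. Let $\lambda$ be a root. On $D(\lambda,|\lambda|/N)$ we have $W(|x|)\le eW(|\lambda|)$. So $a(x)/(x-\lambda)$ is bounded there by $eQNW(|\lambda|)/|\lambda|$, and its modulus at $\lambda$ is at least $Q^{-4}W(|\lambda|)/|\lambda|$. By Schwarz's lemma it has no zero at distance less than $|\lambda|/(eN^2Q^5)$ from $\lambda$. Since $eN^2\le Q^2$, we get $\sigma\ge Q^{-7}$.
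\end{proof}

Condition on the event of Lemma \ref{l:pert}. Then $\eps=c_0Q^{-16}\le c_0(\sigma/N)^2$, and Theorem \ref{t:circles} applies with $B=Q$ and $B'=Q^4$. By Theorem \ref{t:energy}, the expected number of steps is $O(N\log Q)$. By Markov's inequality, four times this bound holds with probability at least $3/4$, and $0.97\cdot\frac34>\frac23$.

To prove \eqref{global}, put $\|f\|_r=\sum_k|f_k|r^k$ for a polynomial $f=\sum_kf_kx^k$. If $f$ has degree $N$ and $f(\lambda)=0$ with $\lambda\ne0$, the $k$th coefficient of $f/(x-\lambda)$ equals
\[
-\sum_{j\le k}f_j\lambda^{j-k-1}=\sum_{j>k}f_j\lambda^{j-k-1}.
\]
Using the first form for $r\le|\lambda|$ and the second for $r\ge|\lambda|$, we get $\|f/(x-\lambda)\|_r\le N\|f\|_r/|\lambda|$. So moving the root $\lambda$ by at most $1.1\eps|\lambda|$ changes $f$ by at most $1.1\eps N\|f\|_r$ in this norm. Move the roots of $a$ to the $z_j$ one at a time. Since $\|a\|_r\le Q^2W(r)$,
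\[
\Bigl\|a_N\prod_j(x-z_j)-a\Bigr\|_r\le\bigl((1+1.1\eps N)^N-1\bigr)Q^2W(r)\le\eps Q^4W(r)\le\tfrac12\theta^mW(r).
\]
Together with \eqref{upper}, this gives \eqref{global} with $c=a_N$.

Outside $S_\theta$ we have $|\det A(x)|\ge\sigma_{\min}(A(x))^m>(\theta w(|x|))^m$. So \eqref{global} shows that no $z_j$ lies there, which is part 1. The set $S_\theta$ is closed and semialgebraic, so it has finitely many components. Part 2 follows from Rouch\'e's theorem, applied on a contour in the complement of $S_\theta$ that isolates the given component. Part 3 is Cauchy's estimate on a circle with radius in $[r_k,r_{k+1}]$. The proof is complete.

\section{Comparison with numerical experiments}\label{s:exp}
Our theorems are upper bounds for the safeguarded iteration. The two observations below suggest that the energy also describes the classical one. They are not used in the proofs.

First take $a(x)=x^N-1$, and apply \eqref{ea} in Jacobi form to the vertices of a regular $N$-gon centered at $0$. The polygon stays regular, and a vertex $z$ is mapped to
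\[
z\,\frac{(N-1)z^N+N+1}{(N+1)z^N+N-1}.
\]
While $|z|^N$ is large, a sweep multiplies the radius by about $1-2/N$. From radius $r>1$ the approach to the roots thus takes about $\frac12N^2\log r$ corrections, which is exactly the integral term of \eqref{U}.

This example also shows why a factor $m$ is to be expected. Let $m$ be even and $A(x)=xI-M$, where $M$ is the cyclic shift with weights $2,\frac12,2,\frac12,\dots$ Then $\det A(x)=x^m-1$ and the eigenvalues are well conditioned, but the tropical root is $2$. The classical Jacobi iteration needs a number of sweeps of order $m$.

Second, consider the first experiment of \cite{bns}. There $n=13$ and the coefficients are multiples of orthogonal matrices. The tropical roots, with multiplicities $1,1,1,6,4$, have decimal logarithms
\[
-5.477,\quad-5,\quad-4.523,\quad-4.167,\quad10 .
\]
Approximate the moduli of the eigenvalues by these radii, and start on the unit circle. Then $|\Delta|/m$ takes the values $1,2,3,9,4$ on intervals of $0.477$, $0.477$, $0.356$, $4.167$ and $10$ decades. Hence
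\[
\frac1{2N}\int_0^\infty\Delta(r)^2\frac{dr}r\approx\frac{503.1\,m^2\log10}{26\,m}\approx44.55\,m .
\]
Table \ref{tab} sets this value against the published averages. No parameter is fitted, and the ratio stays between $0.82$ and $0.86$. Under the same approximation, the integral vanishes for the Newton polygon start.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|rrrr|}
\hline
$m$ & 5 & 10 & 20 & 40\\
\hline
Unit circle: integral term of \eqref{U}, divided by $N$ & 223 & 446 & 891 & 1782\\
Unit circle: corrections per eigenvalue in \cite{bns} & 191 & 375 & 738 & 1466\\
Newton polygon: corrections per eigenvalue in \cite{bns} & 5.4 & 5.5 & 5.6 & 6.1\\
\hline
\end{tabular}
\caption{The radial part of the energy, and the counts measured in \cite{bns} for the classical iteration.}\label{tab}
\end{center}
\end{table}

\section{Conclusions}
With a descent test and an occasional bisection search, the Ehrlich--Aberth method has a global iteration bound, expressed by the energy of the starting values. The Newton polygon makes this bound independent of the scaling of the coefficients and logarithmic in the degree, per eigenvalue, for every matrix polynomial. Natural next questions are a rounding error analysis, realistic constants, and a bound on the number of parallel sweeps.

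\end{document}
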